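\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\nn}{{\mathbf n}}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the $L^p$ convergence of Wong-Zakai approximations
of reflecting stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Aida and Sasaki on the Wong-Zakai
approximation of normally reflected diffusions in a domain $D\subset\RR^d$.
The proof needs only the conditions (A) and (B) on $D$, and it bounds the
uniform error with $N$ steps by a constant times $(\log N/N)^{1/4}$ in
every $L^p$.
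\end{abstract}

\section{Introduction}

If the Brownian motion in a stochastic differential equation (SDE) is
replaced by its piecewise linear interpolation, the solutions of the
resulting ordinary equations converge to the Stratonovich solution. This goes
back to Wong and Zakai~\cite{wong-zakai}. For SDEs with reflection,
convergence was obtained by Doss and Priouret~\cite{doss} in smooth domains,
and by Pettersson~\cite{pettersson} and Ren and Xu~\cite{ren-xu} in convex
ones. Lions and Sznitman~\cite{lions-sznitman} and Saisho~\cite{saisho} solved
reflecting SDEs in domains which need be neither smooth nor convex, and for
domains of this kind Evans and Stroock~\cite{evans-stroock} proved
convergence in law. Aida and Sasaki~\cite{aida-sasaki} then showed, under the
conditions (A), (B), (C) recalled in Section~2, that the approximation $X^N$
with step $\Delta_N=T/N$ satisfies
\begin{equation}\label{AS}
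E\Big[\max_{0\le t\le T}|X^N(t)-X(t)|^{2p}\Big]\le
C_{p,T,\theta}\,\Delta_N^{\theta/6}\qquad(p\ge1,\ 0<\theta<1).
\end{equation}
Independently, Zhang~\cite{zhang} proved $L^p$ convergence in bounded domains
for an adapted interpolation, and Wang~\cite{wang} extended this to other
approximations of the noise. Aida~\cite{aida} treated all convex domains, and
proved convergence in probability, without a rate, under (A) and (B) alone.
Rates for related schemes with Lipschitz coefficients are given by
S\l omi\'nski~\cite{slominski}.

The proofs in \cite{aida-sasaki, zhang, wang, aida} rest on moment estimates,
uniform in $N$, for the increments and the local time of $X^N$. They go on to
expand a weighted squared distance over short time intervals and to estimate
a long list of iterated integrals. In this paper we prove a stronger form of
\eqref{AS} with neither of these steps. We delay $X^N$ by one step and add an
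explicit small corrector. The result is an It\^o process $V$ which solves the
limit equation up to small errors in the coefficients. We then apply It\^o's
formula to
\[
\log(\ep+|X-V|^2)-C\big(\psi(X)+\psi(V)\big),
\]
where $\psi$ is a mollified indicator function of $\bar D$. All the boundary
terms, errors included, add up to a non-positive quantity, and the remaining
coefficients are bounded. Apart from basic stochastic calculus, the only
result we quote is Saisho's, which defines $X$ and $X^N$.

Several ingredients are borrowed. The delayed interpolation is the one used
in \cite{zhang}. The corrector is an instance of the perturbed test function
method (see Kushner~\cite{kushner}), and its first order part is the
integration by parts used by Kurtz and Protter~\cite{kurtz-protter}. The
displayed quantity is a regularized logarithm of the weighted distance of
Lions and Sznitman~\cite{lions-sznitman}. Logarithms of this type are
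familiar from the work of Crippa and De Lellis~\cite{crippa-delellis} on
flows. A function with the property of $\psi$ is assumed to exist in
\cite{evans-stroock, zhang}, and a local substitute is given in
\cite[Lemma~5.3]{saisho}. Here we construct it globally from (A) and (B).

In Section~2 we construct $\psi$ and state the main theorem
(Theorem~\ref{main}). In Section~3 we introduce the corrected approximation
and compare it with $X$ up to a stopping time. In Section~4 we remove the
delay and the stopping time.

\section{Preliminaries and main theorem}

Throughout, $D\subset\RR^d$ is a non-empty connected open set, possibly
unbounded, and $\BB(z,r)$ is the open ball with center $z$ and radius $r$.
For $x\in\partial D$, let ${\cal N}_{x,r}$ be the set of unit vectors $\nn$
with $\BB(x-r\nn,r)\cap D=\emptyset$, and let
${\cal N}_x=\bigcup_{r>0}{\cal N}_{x,r}$. A function is in $C^k_b$ if it is
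bounded and has bounded continuous derivatives up to order $k$.

\begin{defin}
{\rm (A)} For some $r_0>0$, we have ${\cal N}_x={\cal N}_{x,r_0}\ne\emptyset$
at every $x\in\partial D$.

\noindent
{\rm (B)} For some $\delta>0$ and $\beta\ge1$, every $x\in\partial D$ has a
unit vector $l_x$ such that $(l_x,\nn)\ge1/\beta$ whenever
$y\in\BB(x,\delta)\cap\partial D$ and $\nn\in{\cal N}_y$.

\noindent
{\rm (C)} For some $f\in C^2_b(\RR^d)$ and $\gamma>0$, we have
$(y-x,\nn)+\gamma^{-1}(\nabla f(x),\nn)|y-x|^2\ge0$ whenever
$x\in\partial D$, $y\in\bar D$ and $\nn\in{\cal N}_x$.
\end{defin}

We assume (A) and (B) in the rest of the paper. By (A), $|y-x+r_0\nn|\ge r_0$
for $y\in\bar D$, that is,
\begin{equation}\label{sphere}
(x-y,\nn)\le\frac{|x-y|^2}{2r_0}
\qquad(x\in\partial D,\ y\in\bar D,\ \nn\in{\cal N}_x).
\end{equation}

\begin{lem}\label{psi}
There exists $\psi\in C^2_b(\RR^d)$ such that $(\nabla\psi(x),\nn)\ge1$ for
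all $x\in\partial D$ and $\nn\in{\cal N}_x$.
\end{lem}

\begin{proof}
Let $0<r\le\min\{\delta/3,r_0/(9\beta)\}$ and $x\in\partial D$, and put
$A=\BB(x+rl_x,r/(2\beta))$. Every $z\in A$ satisfies $|z-x|<3r/2$ and, by (B),
\begin{equation}\label{cone}
(z-x,\nn)>\frac{r}{2\beta}\qquad
(y\in\BB(x,\delta)\cap\partial D,\ \nn\in{\cal N}_y).
\end{equation}
We claim that $A\subset\bar D$. Suppose $z\in A\setminus\bar D$, and let $y$
be a point of $\bar D$ nearest to $z$. Then $y\in\partial D$,
$\nn=(y-z)/|y-z|\in{\cal N}_y$ and $|y-x|\le2|z-x|<3r\le\delta$. Now
\eqref{cone} and \eqref{sphere} give the contradiction
\[
\frac{r}{2\beta}<(z-x,\nn)\le(y-x,\nn)\le\frac{9r^2}{2r_0}\le\frac{r}{2\beta}.
\]

Define $\psi_r(x)=\int_{\bar D}(4r^2-|z-x|^2)_+^3\,dz$ on $\RR^d$. This is the
convolution of $1_{\bar D}$ with a compactly supported $C^2$ function, so
$\psi_r\in C^2_b$. For $x\in\partial D$ and $\nn\in{\cal N}_x$,
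\[
(\nabla\psi_r(x),\nn)=6\int_{\bar D\cap\BB(x,2r)}(4r^2-|z-x|^2)^2\,(z-x,\nn)\,dz.
\]
On $A$ the integrand is at least $r^4\cdot r/(2\beta)$ by \eqref{cone}.
Elsewhere it is at least $-16r^4\cdot2r^2/r_0$ by \eqref{sphere}. Hence
\[
(\nabla\psi_r(x),\nn)\ge
6\,|\BB(0,1)|\,r^{d+5}\Big((2\beta)^{-d-1}-\frac{2^{d+5}r}{r_0}\Big).
\]
The right side does not depend on $x$ or $\nn$, and it is positive for small
$r$. Fix such an $r$ and let $\psi$ be a large multiple of $\psi_r$.
\end{proof}

\begin{rem}{\rm
By \eqref{sphere}, condition (C) holds with $f=\psi$ and $\gamma=2r_0$. Thus
(C) is a consequence of (A) and (B).}
\end{rem}

We write $\|w\|_{[s,t]}$ for the total variation of a path $w$ on $[s,t]$.
Let $w$ be continuous with $w(0)\in\bar D$. A pair $(\xi,\phi)$ of continuous
paths solves the Skorohod problem for $w$ if $\xi=w+\phi$ stays in $\bar D$,
$\phi$ has bounded variation, and $\phi(t)=\int_0^t\nn(s)\,d\kappa(s)$. Here
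$\kappa(t)=\|\phi\|_{[0,t]}$, and it is required that $\xi(s)\in\partial D$
and $\nn(s)\in{\cal N}_{\xi(s)}$ for $d\kappa$-almost every $s$.

The next lemma is a weak form of \cite[Lemma~2.4]{aida-sasaki}. We prove it
by a deterministic version of the argument of Section~3.

\begin{lem}\label{bv}
If $w$ has bounded variation, then $|\xi(t)-\xi(s)|\le C\|w\|_{[s,t]}$ for all
$s\le t$, where $C$ depends only on $D$.
\end{lem}

\begin{proof}
Take any $\lambda>\|w\|_{[s,t]}$. Lemma~\ref{psi} gives
$d\psi(\xi)\ge(\nabla\psi(\xi),dw)+d\kappa$, so
$\|\phi\|_{[s,t]}\le C(1+\lambda)$. If $\lambda\ge1$, it follows that
$|\xi(t)-\xi(s)|\le C\lambda$. If $\lambda<1$, put $\eta=\xi-\xi(s)$. By
\eqref{sphere},
\[
d\log(\lambda^2+|\eta|^2)
=\frac{2(\eta,dw)+2(\eta,\nn)\,d\kappa}{\lambda^2+|\eta|^2}
\le\frac{|dw|}{\lambda}+\frac{d\kappa}{r_0}.
\]
The integral of the right side over $[s,t]$ is at most a constant, so again
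$|\eta(t)|\le C\lambda$. Let $\lambda\downarrow\|w\|_{[s,t]}$.
\end{proof}

Let $B$ be an $n$-dimensional $({\cal F}_t)$-Brownian motion, where the
filtration satisfies the usual conditions. Fix $T>0$, $x\in\bar D$, a vector
field $b\in C^1_b$ on $\RR^d$, and a $d\times n$ matrix field
$\sigma\in C^2_b$ with columns $\sigma_1,\dots,\sigma_n$. Writing $\sigma_i'$
for the Jacobian matrix of $\sigma_i$, we set
\[
g_{ij}=\sigma_i'\sigma_j\in C^1_b,\qquad
\tilde b=b+\frac12\sum_ig_{ii}\in C^1_b .
\]
For $N\in{\mathbb N}$ let $\Delta=\Delta_N=T/N$ and $t_k=k\Delta$. Let $B^N$
agree with $B$ at each $t_k$ and be linear in between. The reflecting SDE and
its Wong-Zakai approximation are
\begin{align}
X(t)&=x+\int_0^t\sigma(X(s))\,dB(s)+\int_0^t\tilde b(X(s))\,ds+\Phi(t),
\label{sde}\\
X^N(t)&=x+\int_0^t\sigma(X^N(s))\,dB^N(s)+\int_0^tb(X^N(s))\,ds+\Phi^N(t).
\label{ode}
\end{align}
This means that $(X,\Phi)$ is adapted, and that $(X,\Phi)$ and $(X^N,\Phi^N)$
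solve the Skorohod problems for $X-\Phi$ and $X^N-\Phi^N$. The following
theorem shows that they are well defined.

\begin{thm}[Saisho~\cite{saisho}]\label{saisho}
Under {\rm (A)} and {\rm (B)}, the Skorohod problem has exactly one solution
for each continuous $w$ with $w(0)\in\bar D$, and the solution is a continuous
function of $w$ in the uniform topology. A reflecting SDE with bounded
Lipschitz coefficients has a unique strong solution.
\end{thm}

Indeed, on each $[t_k,t_{k+1}]$ and for each sample path, \eqref{ode} is such
an equation with no diffusion term. The restriction of $(X^N,\Phi^N)$ to
$[0,t_k]$ is a function of the first $k$ increments of $B$ along the grid.
This function is continuous, by Theorem~\ref{saisho} and the Arzel\`a-Ascoli
theorem, so the restriction is ${\cal F}_{t_k}$-measurable.

We can now state the main theorem.

\begin{thm}\label{main}
Assume {\rm (A)} and {\rm (B)}. For each $p\ge1$ there is a constant
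$C_{p,T}$ such that, for every $N\in{\mathbb N}$,
\begin{equation}\label{rate}
E\Big[\max_{0\le t\le T}|X^N(t)-X(t)|^{2p}\Big]
\le C_{p,T}\Big(\frac{\log(N+1)}{N}\Big)^{p/2}.
\end{equation}
In particular, \eqref{AS} holds for all $p\ge1$ and $0<\theta<1$.
\end{thm}

Taking $p$ large and using the Borel-Cantelli lemma, we also see that
$N^{\alpha}\max_t|X^N(t)-X(t)|\to0$ almost surely for each $\alpha<1/4$.

From now on $C$ denotes constants which depend only on $D,\sigma,b,T$, and
$C_p$ may also depend on $p$.

\section{Corrected approximation}

Let $\hat X,\hat\Phi,\hat B$ be the values of $X^N,\Phi^N,B^N$ at time
$(t-\Delta)_+$. These are continuous adapted processes of bounded variation.
Put $K(t)=\|\Phi\|_{[0,t]}$ and $\hat K(t)=\|\hat\Phi\|_{[0,t]}$. Then
$d\Phi=\nn\,dK$ with $\nn\in{\cal N}_X$, and
$d\hat\Phi=\hat\nn\,d\hat K$ with $\hat\nn\in{\cal N}_{\hat X}$. Moreover
\begin{equation}\label{delayed}
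d\hat X=\sigma(\hat X)\,d\hat B+1_{\{t>\Delta\}}b(\hat X)\,dt+\hat\nn\,d\hat K .
\end{equation}
Let $\ep$ be a number with
\begin{equation}\label{eps}
\Delta\le\ep\le\min\{1,\Delta^{2/5}\},
\end{equation}
and define the stopping time
\[
\tau=T\wedge\min_{0\le k<N}\inf\{t\in[t_k,t_{k+1}]:|B(t)-B(t_k)|\ge\ep\},
\qquad\inf\emptyset=\infty .
\]
The aim of this section is the following estimate.

\begin{thm}\label{comparison}
There is $\ep_0>0$, depending only on $D,\sigma,b,T$, such that if \eqref{eps}
holds and $\ep\le\ep_0$, then for all $p\ge1$
\[
E\Big[\max_{0\le t\le\tau}|X(t)-\hat X(t)|^{2p}\Big]\le C_p\,\ep^p .
\]
\end{thm}

We first define the corrector. Set $t_{-1}=0$. For $t_k\le t\le t_{k+1}$ let
\[
u=B(t)-B(t_k),\qquad v=B(t_k)-B(t_{k-1}),\qquad a=\frac{t_{k+1}-t}{\Delta},
\]
so that $\hat B=B(t_k)-av$ and $d\hat B=v\,dt/\Delta$. Define
\[
U=B-\hat B=u+av,\qquad
Q^{ij}=\tfrac12u^iu^j+a\,u^iv^j+\tfrac12a^2v^iv^j .
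\]
At a grid point $t_k$, the formulas for $Q^{ij}$ on the two adjacent intervals
both give one half of the product of the $i$-th and $j$-th components of
$B(t_k)-B(t_{k-1})$. So $U$ and $Q$ are continuous semimartingales starting
from $0$. Since $du=dB$ and $da=-dt/\Delta$, It\^o's formula gives
\begin{equation}\label{dQ}
dQ^{ij}=\tfrac12\delta_{ij}\,dt-U^i\,d\hat B^j
+\big(\tfrac12u^j+av^j\big)\,dB^i+\tfrac12u^i\,dB^j .
\end{equation}
The corrected approximation is
\begin{equation}\label{V}
V(t)=\hat X(t)+(t\wedge\Delta)\,b(x)+\sum_i\sigma_i(\hat X(t))\,U^i(t)
+\sum_{i,j}g_{ij}(\hat X(t))\,Q^{ij}(t).
\end{equation}
The second term restores the drift lost in the delay. The first sum exchanges
$d\hat B$ for $dB$, at the cost of a term in $U^id\hat B^j$. By \eqref{dQ},
the second sum turns that term into the Stratonovich correction.

In the rest of this section all relations are asserted on $[0,\tau]$. We write
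$O(\rho)$ for a scalar, vector or matrix valued process whose norm is at most
$C\rho$. Those which multiply $dB$ are progressively measurable. An inequality
between differentials means that the difference of the two sides is the
differential of a monotone process.

\begin{lem}\label{corrector}
We have $V(0)=x$, $V=\hat X+O(\ep)$ and
\begin{equation}\label{dV}
dV=\big(\sigma(\hat X)+O(\ep)\big)\,dB
+\big(\tilde b(\hat X)+O(\sqrt\ep)\big)\,dt
+\big(\hat\nn+O(\ep)\big)\,d\hat K .
\end{equation}
\end{lem}

\begin{proof}
Up to time $\tau$ we have $|u|,|v|\le\ep$. Therefore $U=O(\ep)$, $Q=O(\ep^2)$
and $d\hat B=O(\ep/\Delta)\,dt$. As $\Delta\le\ep\le1$, we get
$V=\hat X+O(\ep)$.

The processes $\sigma_i(\hat X)$ and $g_{ij}(\hat X)$ have bounded variation,
so the product rule applies to \eqref{V} without bracket terms. Using
\eqref{delayed}, \eqref{dQ} and the fact that $\hat X=x$ on $[0,\Delta]$, we
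obtain
\begin{align*}
d\big(\hat X+(t\wedge\Delta)b(x)\big)
&=\sigma(\hat X)\,d\hat B+b(\hat X)\,dt+\hat\nn\,d\hat K,\\
d\sum_i\sigma_i(\hat X)U^i
&=\sigma(\hat X)(dB-d\hat B)+\sum_{i,j}g_{ij}(\hat X)U^i\,d\hat B^j
+O(\ep)\,dt+O(\ep)\,d\hat K,\\
d\sum_{i,j}g_{ij}(\hat X)Q^{ij}
&=\frac12\sum_ig_{ii}(\hat X)\,dt-\sum_{i,j}g_{ij}(\hat X)U^i\,d\hat B^j
+O(\ep)\,dB\\
&\qquad+O\big(\ep^2+\ep^3/\Delta\big)\,dt+O(\ep^2)\,d\hat K .
\end{align*}
When these are added, the displayed $d\hat B$ terms cancel. Since
$\ep^3/\Delta\le\sqrt\ep$ by \eqref{eps}, the sum is \eqref{dV}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{comparison}$]
Put $Z=X-V$ and $S=\ep+|Z|^2$. By Lemma~\ref{corrector},
$X-\hat X=Z+O(\ep)=O(\sqrt S)$. Since $\sigma$ and $\tilde b$ are Lipschitz,
subtracting \eqref{dV} from \eqref{sde} gives
\[
dZ=O(\sqrt S)\,dB+O(\sqrt S)\,dt+\nn\,dK-\big(\hat\nn+O(\ep)\big)\,d\hat K .
\]
Hence
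\[
dS=O(S)\,dB+O(S)\,dt+2(Z,\nn)\,dK-2\big(Z,\hat\nn+O(\ep)\big)\,d\hat K .
\]
Both $X$ and $\hat X$ lie in $\bar D$. So \eqref{sphere} shows that, almost
everywhere for $dK$ and for $d\hat K$ respectively,
\begin{align*}
(Z,\nn)&\le(X-\hat X,\nn)+C\ep\le\frac{|X-\hat X|^2}{2r_0}+C\ep\le CS,\\
-\big(Z,\hat\nn+O(\ep)\big)&\le(\hat X-X,\hat\nn)+C\ep(1+|Z|)\le CS .
\end{align*}
The logarithm is concave, so It\^o's formula gives, for some constant $C_1$,
\begin{equation}\label{dlog}
d\log S\le\frac{dS}{S}\le O(1)\,dB+C_1(dt+dK+d\hat K).
\end{equation}

Next we apply It\^o's formula to $\psi(X)$ and $\psi(V)$. In both cases the
coefficients of $dB$ and $dt$ are $O(1)$. By Lemma~\ref{psi}, the coefficient
of $dK$ is $(\nabla\psi(X),\nn)\ge1$, and that of $d\hat K$ is
\[
\big(\nabla\psi(V),\hat\nn+O(\ep)\big)=(\nabla\psi(\hat X),\hat\nn)+O(\ep)
\ge\frac12,
\]
provided $\ep_0$ is small enough. Thus
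\begin{equation}\label{dpsi}
d\big(\psi(X)+\psi(V)\big)\ge O(1)\,dB-C\,dt+\frac12(dK+d\hat K).
\end{equation}
Subtracting $2C_1$ times \eqref{dpsi} from \eqref{dlog} removes the local
times:
\[
d\Big(\log S-2C_1\big(\psi(X)+\psi(V)\big)\Big)\le H\,dB+C\,dt,
\qquad H=O(1).
\]
Let $M(t)=\int_0^{t\wedge\tau}H\,dB$, a martingale with
$\langle M\rangle_T\le C$. Since $S(0)=\ep$ and $\psi$ is bounded, we conclude
that
\[
|X(t)-\hat X(t)|^2\le CS(t)\le C\ep\,e^{M(t)}\qquad(0\le t\le\tau).
\]
Finally, Doob's $L^2$ inequality for the submartingale $e^{pM/2}$ gives
$E[\max_te^{pM(t)}]\le4E[e^{pM(T)}]\le4e^{Cp^2}$.
\end{proof}

\section{Proof of main theorem}

Write $R_N=\max_{0\le t\le T}|X^N(t)-X(t)|$. The event $\{\tau<T\}$ will have
very small probability, so on it a crude bound is enough.

\begin{lem}\label{crude}
For all $p\ge1$ and $N\in{\mathbb N}$, $E[R_N^{4p}]\le C_pN^{2p}$.
\end{lem}

\begin{proof}
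It\^o's formula for $\psi(X)$ on $[0,T]$ and Lemma~\ref{psi} give
\[
K(T)\le C+\Big|\int_0^T(\nabla\psi(X),\sigma(X)\,dB)\Big| .
\]
This stochastic integral and the one in \eqref{sde} have bounded integrands.
Hence $\max_t|X(t)-x|$ has moments of all orders. By Lemma~\ref{bv},
\[
\max_t|X^N(t)-x|\le C\Big(T+\sum_{k=1}^N|B(t_k)-B(t_{k-1})|\Big),
\]
and the $L^{4p}$ norm of the right side is at most $C_p\sqrt N$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Choose
\[
\ep=\sqrt{2n(3p+1)\,\Delta\log N}.
\]
Then \eqref{eps} and $\ep\le\ep_0$ hold for all sufficiently large $N$. The
remaining finitely many $N$ are covered by Lemma~\ref{crude}.

On $\{\tau=T\}$ the speed of $B^N$ is at most $\ep/\Delta$. Applying
Lemma~\ref{bv} on $[(t-\Delta)_+,t]$, we get
$|X^N(t)-\hat X(t)|\le C(\ep+\Delta)\le C\ep$ for all $t\le T$. So by
Theorem~\ref{comparison},
\[
E[R_N^{2p};\tau=T]\le C_p\,\ep^p\le C_p\Big(\frac{\log N}{N}\Big)^{p/2}.
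\]
A one-dimensional Brownian motion leaves $(-c,c)$ by time $\Delta$ with
probability at most $2e^{-c^2/(2\Delta)}$. We use this with $c=\ep/\sqrt n$
for each coordinate and each interval of the grid, and obtain
\[
P(\tau<T)\le2nN\exp\Big(-\frac{\ep^2}{2n\Delta}\Big)=2nN^{-3p}.
\]
By the Schwarz inequality and Lemma~\ref{crude},
\[
E[R_N^{2p};\tau<T]\le C_pN^{p}N^{-3p/2}=C_pN^{-p/2}.
\]
Adding the two estimates proves \eqref{rate}. Finally, since $p\ge1$ and
$\log(N+1)\le N$,
\[
\Big(\frac{\log(N+1)}{N}\Big)^{p/2}\le\Big(\frac{\log(N+1)}{N}\Big)^{1/2}
\le CN^{-\theta/6}=CT^{-\theta/6}\Delta_N^{\theta/6}\qquad(0<\theta<1),
\]
which gives \eqref{AS}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aida}
S.~Aida, Wong-Zakai approximation of solutions to reflecting stochastic
differential equations on domains in Euclidean spaces II,
Springer Proc. Math. Stat. 100 (2014), 1--23.

\bibitem{aida-sasaki}
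S.~Aida and K.~Sasaki, Wong-Zakai approximation of solutions to reflecting
stochastic differential equations on domains in Euclidean spaces,
Stochastic Process. Appl. 123 (2013), 3800--3827.

\bibitem{crippa-delellis}
G.~Crippa and C.~De Lellis, Estimates and regularity results for the
DiPerna-Lions flow, J. Reine Angew. Math. 616 (2008), 15--46.

\bibitem{doss}
H.~Doss and P.~Priouret, Support d'un processus de r\'eflexion,
Z. Wahrsch. Verw. Gebiete 61 (1982), 327--345.

\bibitem{evans-stroock}
L.~C.~Evans and D.~W.~Stroock, An approximation scheme for reflected
stochastic differential equations,
Stochastic Process. Appl. 121 (2011), 1464--1491.

\bibitem{kurtz-protter}
T.~G.~Kurtz and P.~Protter, Wong-Zakai corrections, random evolutions, and
simulation schemes for SDEs, in: Stochastic Analysis, Academic Press, 1991,
331--346.

\bibitem{kushner}
H.~J.~Kushner, Approximation and Weak Convergence Methods for Random
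Processes, MIT Press, 1984.

\bibitem{lions-sznitman}
P.-L.~Lions and A.-S.~Sznitman, Stochastic differential equations with
reflecting boundary conditions, Comm. Pure Appl. Math. 37 (1984), 511--537.

\bibitem{pettersson}
R.~Pettersson, Wong-Zakai approximations for reflecting stochastic
differential equations, Stochastic Anal. Appl. 17 (1999), 609--617.

\bibitem{ren-xu}
J.~Ren and S.~Xu, Support theorem for stochastic variational inequalities,
Bull. Sci. Math. 134 (2010), 826--856.

\bibitem{saisho}
Y.~Saisho, Stochastic differential equations for multi-dimensional domain
with reflecting boundary, Probab. Theory Related Fields 74 (1987), 455--477.

\bibitem{slominski}
L.~S\l omi\'nski, On Wong-Zakai type approximations of reflected diffusions,
Electron. J. Probab. 19 (2014), no.~118, 1--15.

\bibitem{wang}
S.~Wang, Approximation theorems for reflected stochastic differential
equations, arXiv:1909.04316.

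\bibitem{wong-zakai}
E.~Wong and M.~Zakai, On the relation between ordinary and stochastic
differential equations, Internat. J. Engrg. Sci. 3 (1965), 213--229.

\bibitem{zhang}
T.~Zhang, Strong convergence of Wong-Zakai approximations of reflected SDEs
in a multidimensional general domain, Potential Anal. 41 (2014), 783--815.

\end{thebibliography}
\end{document}
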